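\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newenvironment{pr}[1]
{\par\medskip\noindent{\bf Proof of {#1}.\ }}{\hfill\qed\par\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\partial_x}
\newcommand{\dxx}{\partial_{xx}}

\title[The critical 1D Keller--Segel system]{A maximum principle proof of global existence in the critical 1D quasilinear Keller--Segel system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cie\'slak, Fujie and Hosono proved that the 1D fully parabolic Keller--Segel system with diffusion $(1+u)^{-2}$ and sensitivity $u(1+u)^{-1}$ has global solutions for every initial mass. We give a short elementary proof, consisting of two applications of the maximum principle. The first bounds the gradient of the signal, and the second bounds the mass of each interval. Both bounds are uniform in time. With one more heat kernel estimate, the argument gives global bounded solutions for diffusion $(1+u)^{-p}$ and the critical sensitivity $u(1+u)^{1-p}$, for every $p>0$.
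\end{abstract}

\maketitle

\section{Introduction}

In chemotaxis models, diffusion spreads the cells while the signal they produce draws them together. When the two effects have the same scaling, the total mass typically decides between boundedness and blow-up, see the survey \cite{BBTW}. In one space dimension no such threshold has been found, and this note gives a simple reason for its absence.

We consider the problem
\begin{equation}\label{KS}
\left\{
\begin{aligned}
&u_t=\dx\big(D(u)\dx u-S(u)\dx v\big), && t>0,\ x\in(0,1),\\
&v_t=\dxx v-v+u, && t>0,\ x\in(0,1),\\
&\dx u=\dx v=0, && t>0,\ x\in\{0,1\},\\
&u(0,\cdot)=u_0,\quad v(0,\cdot)=v_0, && x\in(0,1),
\end{aligned}
\right.
\end{equation}
with $D(s)=(1+s)^{-p}$, $S(s)=s(1+s)^{-q}$ and
\begin{equation}\label{data}
u_0,v_0\in W^{1,\infty}(0,1),\qquad u_0,v_0\ge0,\qquad M:=\int_0^1u_0\,dx>0.
\end{equation}
Solutions are bounded if $p-q<1$, see \cite{TW}, and the line $p-q=1$ is critical. At the point $(p,q)=(1,0)$ of this line, global existence for every mass was proved in \cite{CF18} and boundedness in \cite{BCFS}.

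Our subject is the theorem of Cie\'slak, Fujie and Hosono \cite[Theorem 5.1]{CFH} that solutions are global for $(p,q)=(2,1)$. Their proof combines an identity for a nonlinear Fisher information with the classical Lyapunov functional, $L^r$ bounds for $\dx v$ and an $L^2$ bound for $u$. Two other routes appear in the work of Cao and Fuest \cite{CaFu}. They observe that global existence for bounded $S$ follows by adapting Winkler's method \cite{Wi}, which uses testing, maximal Sobolev regularity and Moser iteration. They also prove boundedness for $p-q=1$, $q\ge1$, by adding to these tools the Lyapunov functional, an $L\log L$ estimate and an $\varepsilon$-regularity criterion.

The proof below needs none of this machinery. Apart from the local theory, on which all the above proofs rely, it uses the $L^1$ norm of the derivative of a Gaussian and the signs of derivatives at a maximum point. There are two steps. First, we add the primitive of $u-M$ to $\dx v$. This cancels the source $\dx u$ in the equation for $\dx v$, and the chemotactic term enters the resulting equation as an absorption. It follows that $\dx v$ is bounded. Second, we compare the mass of each interval with an explicit concave function of its length. This gives a pointwise bound for $u$ directly.

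The second step is an instance of Kruzhkov's doubling of the space variable \cite{Kr}, in the form developed by Andrews and Clutterbuck \cite{AC}. The use of a stationary, slowly growing modulus of continuity for a critical equation with large data is familiar from Kiselev, Nazarov and Volberg \cite{KNV}. The primitive of $u$ has been a standard tool in chemotaxis since \cite{JL}, and it is applied to the 1D fully parabolic system in \cite{CL}. Closest to our plan is the treatment of the parabolic--elliptic case in \cite{CaFu}. There a bound for $\dx v$ comes from the elliptic equation, and the primitive of $u$ is controlled by H\"older regularity theory or, for monotone data, by a barrier at an endpoint. Our first step supplies the bound for $\dx v$ in the fully parabolic case. It is related in spirit to the comparison of the signal with its elliptic counterpart that Fujie and Jiang \cite{FJ} use for a different model.

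Section \ref{main} contains the whole proof for $(p,q)=(2,1)$. In Section \ref{other} we extend the result to $p-q=1$, $p>0$.

\section{Global bounded solutions for $(p,q)=(2,1)$}\label{main}

We prove the following statement. Its first assertion is \cite[Theorem 5.1]{CFH}, and the second was first obtained in \cite{CaFu}.

\begin{theorem}\label{MT}
Let $(p,q)=(2,1)$. For all data satisfying \eqref{data}, problem \eqref{KS} has a unique classical solution, positive for $t>0$ and global in time. Moreover, $u$ and $v$ are bounded in $(0,\infty)\times(0,1)$.
\end{theorem}

We start from the standard local theory. It is a consequence of Amann's results \cite{Am} and is stated in this form in \cite[Lemma 2.1]{CaFu}.

\begin{lem}[Local solutions]\label{local}
Let $p-q=1$ and assume \eqref{data}. Then \eqref{KS} has a unique maximal classical solution with
\[
u,v\in \bigcup_{r>1}C\big([0,T);W^{1,r}(0,1)\big)\cap C^\infty\big((0,T)\times[0,1]\big),\qquad T\in(0,\infty].
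\]
Both components are positive for $t>0$. If $T<\infty$, then $u$ is unbounded in $(0,T)\times(0,1)$.
\end{lem}

So we only have to bound $u$. Since $u$ is bounded near $t=0$, we may move the origin of time to a point of $(0,T)$. \emph{From now on, $u$ and $v$ are therefore smooth and positive in $Q:=[0,T)\times[0,1]$, and $u_0,v_0$ are their values at the new initial time.} Setting
\[
A(s):=\int_0^sD(\tau)\,d\tau,\qquad J:=D(u)\dx u-S(u)\dx v,
\]
we have
\begin{equation}\label{flux}
u_t=\dx J,\qquad J(t,0)=J(t,1)=0,\qquad \int_0^1u(t,x)\,dx=M.
\end{equation}

The two steps of the proof are the following propositions.

\begin{prop}\label{prop_v}
If $(p,q)=(2,1)$, then
\[
|\dx v|\le\|\dx v_0\|_{L^\infty}+2M+3\qquad\text{in }Q.
\]
\end{prop}

\begin{prop}\label{prop_u}
Let $p-q=1$ and $L:=\|u_0\|_{L^\infty}$. If $|\dx v|<K$ in $Q$ for a constant $K$, then
\[
u\le N:=\frac{e^{KL}-1}{1-e^{-K}}\qquad\text{in }Q.
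\]
\end{prop}

\subsection{Estimate of the signal gradient}

Extend $u$ to an even, $2$-periodic function of $x\in\R$. With the heat kernel $\Gamma_\sigma(x):=(4\pi\sigma)^{-1/2}e^{-x^2/(4\sigma)}$, define
\begin{equation}\label{h}
h(t,\cdot):=\int_0^te^{-\sigma}\,(\dx\Gamma_\sigma)*A\big(u(t-\sigma,\cdot)\big)\,d\sigma.
\end{equation}
By the Neumann condition, $\dx A(u)$ is locally Lipschitz on $[0,T)\times\R$. It is also odd and $2$-periodic in $x$. Moving the derivative in \eqref{h} onto $A(u)$, we recognize Duhamel's formula. Thus $h$ is an odd, $2$-periodic classical solution of
\begin{equation}\label{h_eq}
h_t-\dxx h=\dx A(u)-h,\qquad h(0,\cdot)=0.
\end{equation}
In particular, $h$ vanishes at $x=0$ and $x=1$.

\begin{lem}\label{lem_v}
Let $p-q=1$. If $|h|\le H$ in $Q$ for a constant $H$, then
\[
|\dx v|\le\|\dx v_0\|_{L^\infty}+2M+3H\qquad\text{in }Q.
\]
\end{lem}

\begin{pr}{Lemma \ref{lem_v}}
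In $Q$, put
\[
U(t,x):=\int_0^xu(t,\xi)\,d\xi-Mx,\qquad w:=\dx v+U-h.
\]
Then $|U|\le M$, so $|w-\dx v|\le M+H$, and $w$ vanishes at $x=0$ and $x=1$. The equation for $v$ and \eqref{flux} give
\begin{align*}
(\partial_t-\dxx)\,\dx v&=\dx u-\dx v,\\
(\partial_t-\dxx)\,U&=\dx A(u)-S(u)\dx v-\dx u.
\end{align*}
Adding these and subtracting \eqref{h_eq}, we get
\begin{equation}\label{key}
w_t-\dxx w=h-\big(1+S(u)\big)\dx v.
\end{equation}

Let $B:=\|\dx v_0\|_{L^\infty}+M+2H$, so that $|w(0,\cdot)|\le B$, and fix $T'\in(0,T)$. Suppose that the maximum of $w$ over $[0,T']\times[0,1]$ exceeds $B$. It is then attained at a point with $t>0$ and $0<x<1$, where $w_t-\dxx w\ge0$. But at that point $\dx v>B-M-H\ge H$, so the right-hand side of \eqref{key} is negative, because $S(u)\ge0$. This contradiction shows that $w\le B$ in $Q$.

The same argument applied to $-w$, $-\dx v$ and $-h$ gives $w\ge-B$. Hence $|\dx v|\le B+M+H$.
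\end{pr}

\begin{pr}{Proposition \ref{prop_v}}
For $p=2$ we have $A(s)=s/(1+s)\in[0,1]$. Since $\|\dx\Gamma_\sigma\|_{L^1(\R)}=2\Gamma_\sigma(0)=(\pi\sigma)^{-1/2}$, formula \eqref{h} yields
\[
|h|\le\int_0^\infty\frac{e^{-\sigma}}{\sqrt{\pi\sigma}}\,d\sigma=1,
\]
and Lemma \ref{lem_v} applies with $H=1$.
\end{pr}

\subsection{Estimate of the mass of intervals}

We construct a function $\omega$ such that no interval of length $r$ can gain more mass than $\omega(r)$. Its derivative is a density profile whose diffusive flux exactly balances a signal gradient of size $K$.

\begin{pr}{Proposition \ref{prop_u}}
For $r\ge0$, set
\[
\omega(r):=\frac1K\log\big(1+N(1-e^{-Kr})\big),\qquad
g(r):=\omega'(r)=\frac{Ne^{-Kr}}{1+N-Ne^{-Kr}}>0.
\]
Then $g'=-Kg(1+g)$. The condition $p-q=1$ means that $S(s)=s(1+s)D(s)$, so
\begin{equation}\label{barrier}
D(g)\,g'=-K\,S(g).
\end{equation}
The function $\omega$ is concave, with $\omega(0)=0$, $\omega(1)=L$ and $\omega'(0)=N$. Therefore
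\begin{equation}\label{concave}
Lr\le\omega(r)\le Nr,\qquad 0\le r\le1.
\end{equation}

Fix $T'\in(0,T)$. We claim that
\[
Z(t,x,y):=\int_x^yu(t,\xi)\,d\xi-\omega(y-x)\le0
\]
for $0\le t\le T'$ and $0\le x\le y\le1$. This holds for $t=0$ by \eqref{concave}, trivially for $x=y$, and for $(x,y)=(0,1)$ because $M\le L$. If the claim fails, $Z$ thus has a positive maximum at a point $(t,x,y)$ with $t>0$, $x<y$ and $(x,y)\ne(0,1)$. There, by \eqref{flux},
\begin{equation}\label{Zt}
0\le Z_t=J(t,y)-J(t,x).
\end{equation}
In the following, $g$ and $g'$ are evaluated at $y-x$.

If $y<1$, the conditions $\partial_yZ=0$ and $\partial_{yy}Z\le0$ read $u(t,y)=g$ and $\dx u(t,y)\le g'$. Hence \eqref{barrier} gives
\[
J(t,y)\le-S(g)\big(K+\dx v(t,y)\big)<0.
\]
If $x>0$, the conditions $\dx Z=0$ and $\dxx Z\le0$ read $u(t,x)=g$ and $\dx u(t,x)\ge-g'$. Hence
\[
J(t,x)\ge S(g)\big(K-\dx v(t,x)\big)>0.
\]
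At least one of these two cases occurs, and $J$ vanishes at the endpoints $0$ and $1$. So $J(t,y)-J(t,x)<0$, which contradicts \eqref{Zt} and proves the claim.

By \eqref{concave}, the mean of $u(t,\cdot)$ over any subinterval of $[0,1]$ is now at most $N$. Since $u$ is continuous and $T'$ is arbitrary, $u\le N$ in $Q$.
\end{pr}

\begin{pr}{Theorem \ref{MT}}
By Proposition \ref{prop_v}, we can apply Proposition \ref{prop_u} with $K=\|\dx v_0\|_{L^\infty}+2M+4$. Thus $u\le N$ in $Q$, and Lemma \ref{local} gives $T=\infty$. Comparison with a constant in the second equation of \eqref{KS} yields $v\le\max\{\|v_0\|_{L^\infty},N\}$.
\end{pr}

\begin{rem}
The proof shows why the size of the mass is irrelevant. By \eqref{barrier}, the mass of the profile $g$ is
\[
\omega(1)=\frac1K\int_{g(1)}^N\frac{sD(s)}{S(s)}\,ds=\frac1K\int_{g(1)}^N\frac{ds}{1+s},
\qquad\text{where } g(1)<\frac1{e^K-1}.
\]
The integral diverges as $N\to\infty$. So, however large $K$ is, a profile of finite height can hold any prescribed mass.
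\end{rem}

\section{The case of other critical exponents}\label{other}

The choice $(p,q)=(2,1)$ entered Section \ref{main} only through the bound for $h$. For that bound it is enough that $A$ grows like a power smaller than one.

\begin{theorem}\label{general}
The conclusions of Theorem \ref{MT} hold whenever $p-q=1$ and $p>0$.
\end{theorem}

\begin{rem}
Theorem \ref{general} contains the case $p=1$ of \cite{CF18,BCFS} and the fully parabolic case $p\ge2$ of \cite{CaFu}. For $p\in(0,1)\cup(1,2)$, a range left open in \cite[Remark 5.1]{CFH} and in \cite{CaFu}, we know of no earlier proof for large mass. The argument does not cover $p\le0$.
\end{rem}

\begin{pr}{Theorem \ref{general}}
Choose $\theta\in(0,1)$ with $\theta\ge1-p$. Then $D(s)\le(1+s)^{\theta-1}\le s^{\theta-1}$, so $A(s)\le s^\theta/\theta$. The heat kernel satisfies
\[
|\dx\Gamma_\sigma|\le\sigma^{-1/2}\,\Gamma_{2\sigma},\qquad
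\sum_{k\in\mathbb Z}\Gamma_{2\sigma}(x+2k)\le\frac12+2\Gamma_{2\sigma}(0)\le\frac{1+\sigma^{-1/2}}2.
\]
The first bound amounts to $ze^{-z^2/8}\le\sqrt2$ for $z\ge0$, and the second follows by comparing the sum with an integral on each half-line. Since $u$ has mass $2M$ on each period, the second bound gives $\Gamma_{2\sigma}*u\le M(1+\sigma^{-1/2})$. By Jensen's inequality, at every time,
\[
\big|(\dx\Gamma_\sigma)*A(u)\big|
\le\frac{\Gamma_{2\sigma}*u^\theta}{\theta\sqrt\sigma}
\le\frac{(\Gamma_{2\sigma}*u)^\theta}{\theta\sqrt\sigma}
\le\frac{M^\theta(1+\sigma^{-1/2})^\theta}{\theta\sqrt\sigma}.
\]
Inserting this into \eqref{h}, we obtain
\[
|h|\le H:=\frac{M^\theta}{\theta}\int_0^\infty e^{-\sigma}\sigma^{-1/2}\big(1+\sigma^{-1/2}\big)^\theta\,d\sigma,
\]
and $H$ is finite because $\theta<1$. Lemma \ref{lem_v} now bounds $\dx v$, Proposition \ref{prop_u} bounds $u$, and we conclude as in the proof of Theorem \ref{MT}.
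\end{pr}

\begin{thebibliography}{99}

\bibitem{Am} H.~Amann, \emph{Nonhomogeneous linear and quasilinear elliptic and parabolic boundary value problems}, in: Function Spaces, Differential Operators and Nonlinear Analysis, Teubner-Texte Math. 133, Teubner, Stuttgart, 1993, 9--126.

\bibitem{AC} B.~Andrews, J.~Clutterbuck, \emph{Lipschitz bounds for solutions of quasilinear parabolic equations in one space variable}, J. Differential Equations 246 (2009), 4268--4283.

\bibitem{BBTW} N.~Bellomo, A.~Bellouquid, Y.~Tao, M.~Winkler, \emph{Toward a mathematical theory of Keller--Segel models of pattern formation in biological tissues}, Math. Models Methods Appl. Sci. 25 (2015), 1663--1763.

\bibitem{BCFS} B.~Bieganowski, T.~Cie\'slak, K.~Fujie, T.~Senba, \emph{Boundedness of solutions to the critical fully parabolic quasilinear one-dimensional Keller--Segel system}, Math. Nachr. 292 (2019), 724--732.

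\bibitem{CaFu} X.~Cao, M.~Fuest, \emph{Absence of critical mass phenomena in one-dimensional critical quasilinear Keller--Segel systems}, arXiv:2606.18006 (2026).

\bibitem{CF18} T.~Cie\'slak, K.~Fujie, \emph{No critical nonlinear diffusion in 1D quasilinear fully parabolic chemotaxis system}, Proc. Amer. Math. Soc. 146 (2018), 2529--2540.

\bibitem{CFH} T.~Cie\'slak, K.~Fujie, T.~Hosono, \emph{Nonlinear Fisher information, corresponding functional inequalities and applications}, arXiv:2509.01475 (2025).

\bibitem{CL} T.~Cie\'slak, Ph.~Lauren\c{c}ot, \emph{Finite time blow-up for a one-dimensional quasilinear parabolic--parabolic chemotaxis system}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 27 (2010), 437--446.

\bibitem{FJ} K.~Fujie, J.~Jiang, \emph{Comparison methods for a Keller--Segel-type model of pattern formations with density-suppressed motilities}, Calc. Var. Partial Differential Equations 60 (2021), Paper No. 92.

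\bibitem{JL} W.~J\"ager, S.~Luckhaus, \emph{On explosions of solutions to a system of partial differential equations modelling chemotaxis}, Trans. Amer. Math. Soc. 329 (1992), 819--824.

\bibitem{KNV} A.~Kiselev, F.~Nazarov, A.~Volberg, \emph{Global well-posedness for the critical 2D dissipative quasi-geostrophic equation}, Invent. Math. 167 (2007), 445--453.

\bibitem{Kr} S.~N.~Kruzhkov, \emph{Nonlinear parabolic equations with two independent variables}, Trudy Moskov. Mat. Obshch. 16 (1967), 329--346.

\bibitem{TW} Y.~Tao, M.~Winkler, \emph{Boundedness in a quasilinear parabolic--parabolic Keller--Segel system with subcritical sensitivity}, J. Differential Equations 252 (2012), 692--715.

\bibitem{Wi} M.~Winkler, \emph{Global classical solvability and generic infinite-time blow-up in quasilinear Keller--Segel systems with bounded sensitivities}, J. Differential Equations 266 (2019), 8034--8066.

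\end{thebibliography}

\end{document}
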